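# Acceleration without convexity: Nesterov's rates for every tame composite problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Extrapolation and line search are widely used to speed up the proximal gradient method on nonconvex problems. Yet the rates proved for them under the Kurdyka–Łojasiewicz (KL) inequality are those of the unaccelerated method, and in unbounded dimension the KL inequality alone allows nothing better. We prove that acceleration is possible on every composite problem definable in an o-minimal structure, in particular on every semialgebraic problem. Both terms may be nonconvex, and the nonsmooth term may be discontinuous. One deterministic method, built from proximal and gradient evaluations, extrapolation, line search and restarts, needs only the square root of the classical number of oracle calls, up to logarithms and a constant depending on the definable family. It has rate $\tilde O(k^{-2})$, and rate $\tilde O(k^{-2/(2\theta-1)})$ under KL exponent $\theta>1/2$. The same idea shows that bounded trajectories of Nesterov's differential equation, with any analytic potential and a large enough damping coefficient, converge at rate $o(t^{-2})$ in energy.

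## 1. Introduction

Consider
$$\min_{x\in\mathbb R^n}F(x)=f(x)+P(x).$$

**Assumption 1.** The function $f$ is differentiable with $L$-Lipschitz gradient, $P:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ is proper and lower semicontinuous, and $F$ is bounded below.

An *oracle call* returns either $(f(y),\nabla f(y))$, or a point $u\in\operatorname{Prox}_{P/(2L)}(z)$ together with $P(u)$. A point $x$ is *$\varepsilon$-stationary* if $\operatorname{dist}(0,\partial F(x))\le\varepsilon$, where $\partial$ is the limiting subdifferential. The notation $\tilde O$ hides powers of a logarithm.

### Previous results

Yang [Y] asked for a method that benefits from both extrapolation and line search on this problem class. For two special cases of his method he proved the rate $O(k^{-1/(2\theta-1)})$ in objective value under KL exponent $\theta\in(\frac12,1)$. Later work proved convergence of the iterates of nonmonotone variants [QP, KaL, YHL].

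The exponent $1/(2\theta-1)$ is that of unaccelerated descent methods [AB, FGP]. For stationarity, gradient descent on definable functions has rate $o(1/k)$ [J]. For convex problems, acceleration doubles both exponents; see [N, NN, RA].

In unbounded dimension, the unaccelerated bounds are optimal for deterministic first-order methods:

- Finding an $\varepsilon$-stationary point takes $\Omega(L\Delta/\varepsilon^2)$ calls, where $\Delta$ is the initial gap [CDHS1].
- Under the Polyak–Łojasiewicz (PL) inequality, the cost is linear in the condition number $\kappa$ [YFL].
- Under KL exponent $\theta$, the rate $k^{-1/(2\theta-1)}$ cannot be improved [MKT].

Known nonconvex acceleration results for first-order methods use further hypotheses. Examples are $P=0$ with a Lipschitz Hessian, which gives $\tilde O(\varepsilon^{-7/4})$ [CDHS2], quasar-convexity or an aiming condition [HSS, H], and a starting point near the minimizers of a $C^2$ PL function [FY].

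### New results

In applications the KL inequality is usually verified by observing that $F$ is *definable* (or *tame*). We show that this same hypothesis gives acceleration.

Fix an o-minimal expansion of the real field [DM]. A *definable family* of problems is a collection $(f_a,P_a)$, indexed by a finite-dimensional parameter $a$, whose graphs are jointly definable in $(a,x)$. For data of a fixed size, examples include least squares and logistic losses with $\ell_0$, $\ell_p$, $\ell_{1\text{-}2}$ or logarithmic penalties, or with arbitrary semialgebraic constraints of bounded description. In particular, both test problems of [Y] are covered, with the data as the parameter.

**Theorem 1.** There is a deterministic algorithm, with inputs $x_0\in\operatorname{dom}F$, $L$ and $\varepsilon>0$ only, that has the following property. For every definable family there is a constant $C$ such that, on every member satisfying Assumption 1, the algorithm returns an $\varepsilon$-stationary point $x$ with $F(x)\le F(x_0)$ after at most
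$$C\,T\log^{12}T\quad\text{oracle calls},\qquad T:=2+\frac{\sqrt{L\,(F(x_0)-F(x))}}{\varepsilon}.$$
Moreover, $\|x-x_0\|\le C(\varepsilon/L)T^2\log^{13}T$. The algorithm uses $O(n)$ arithmetic operations per call and stores $O(\log T)$ vectors.

The corresponding bound for the proximal gradient method is $O(T^2)$. The constant $C$ does not depend on the member of the family, nor on $L$, $x_0$ or $\varepsilon$.

To obtain rates, let $x_{i+1}$ be the output of the algorithm started at $x_i$ with tolerance $\varepsilon_{i+1}=2^{-i-1}$. Let $x(k)$ be the latest output available after $k$ oracle calls in total, and let $F_\infty=\lim F(x_i)$.

**Theorem 2.** Let $f$ and $P$ be definable and satisfy Assumption 1, and let $F$ be level-bounded. Then every cluster point of $(x_i)$ is stationary, and the following hold.

1. Both $F(x(k))-F_\infty$ and $\operatorname{dist}(0,\partial F(x(k)))$ are $\tilde O(k^{-2})$.
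2. If $F$ has KL exponent $\theta<1$ at the cluster points, then $x(k)$ converges to a point $x_\infty$. Convergence is linear if $\theta\le\frac12$. If $\theta>\frac12$, then
$$F(x(k))-F_\infty=\tilde O\big(k^{-\frac{2}{2\theta-1}}\big),\qquad \|x(k)-x_\infty\|=\tilde O\big(k^{-\frac{2(1-\theta)}{2\theta-1}}\big).$$
3. Suppose $\operatorname{dist}(0,\partial F)^2\ge2\mu(F-\inf F)$ on $\{F\le F(x_0)\}$, and put $\kappa=\max\{2,L/\mu\}$. Then $F(x_i)-\inf F\le4^{-i}/(2\mu)$ for $i\ge1$. Every run after the first costs at most $C\sqrt\kappa\log^{12}\kappa$ calls, with $C$ uniform over any definable family.

The method does not need to know $\theta$ or $\mu$.

Our last result concerns unmodified momentum in continuous time:
$$\ddot x+\alpha t^{-q}\dot x+\nabla f(x)=0.\tag{1}$$
For $q=1$ this is Nesterov's equation [SBC]. For nonconvex potentials, convergence of bounded trajectories was known for analytic $f$ when $q=0$ [HJ1], and for small $q$ when all critical points are global minimizers [HJ2]. Dimension one was studied in [CEG].

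**Theorem 3.** Let $f:\mathbb R^n\to\mathbb R$ be real analytic, or $C^1$ and semialgebraic, and let $K$ be a closed ball. There is $\alpha_0=\alpha_0(f,K)$ with the following property. Suppose that either $0\le q<1$ and $\alpha>0$, or $q=1$ and $\alpha\ge\alpha_0$. Then every solution $x:[1,\infty)\to K$ of (1) has finite length and converges to a critical point $x_\infty$. Moreover, for some $c>0$,
$$0\le f(x(t))-f(x_\infty)+\tfrac12\|\dot x(t)\|^2=O(t^{-1-q-c}).$$

**Scope.** The constants depend on the dimension and on the complexity of the definable family. Some such dependence is forced by the lower bounds above. Our constants are not explicit and may be huge, so these are results about exponents. We do not claim that the exponents are optimal in fixed dimension. The algorithm is new and differs from that of [Y]. The value $F_\infty$ is a critical value and need not be the global minimum.

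### The idea

Convex acceleration proofs pair gradients with the vector field $x-x^*$. We show that a tame function has a substitute at all but logarithmically many levels: a field that points uphill and varies slowly (Section 3). Momentum cannot stall at such a level (Section 5). The few exceptional levels are crossed recursively with shorter runs of momentum (Section 6).

Several ingredients are borrowed:

- Differentiation along definable curves follows Kurdyka [K].
- Lipschitz fields adapted to singular sets go back to Mostowski [M].
- The envelope in Section 4 is a difference of Moreau envelopes, as in [THP].
- Bisection on the momentum parameter appears in [HSS].
- Nested regularization appears in [A].

## 2. Tools

We use the following standard facts about o-minimal structures [DM]. Sets described by first-order formulas in definable sets are definable.

**(D1) Definable choice.** A definable family of nonempty sets has a definable selection.

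**(D2) Uniform monotonicity.** Let $E_a\subset\mathbb R$ be a definable family of sets, carrying finitely many definable families of real functions. Then $E_a$ is a union of points and open intervals such that, on each interval, all these functions are $C^1$ and monotone (possibly constant). The number of pieces is bounded independently of $a$.

We also use a theorem on Lipschitz selections.

**Finiteness principle** (Fefferman–Shvartsman [FS, Theorem 1.1]). *Put $N=2^n$. There is $\gamma=\gamma(n)\ge1$ with the following property. Assign to each point of a metric space a nonempty compact convex subset of $\mathbb R^n$. If every set of at most $N$ points admits a $\lambda$-Lipschitz selection, then the whole space admits a $\gamma\lambda$-Lipschitz selection.*

## 3. Slowly varying ascent fields

Call $g$ an *upper gradient* of $G$ at $z$ if $G(w)\le G(z)+\langle g,w-z\rangle+o(\|w-z\|)$ as $w\to z$.

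**Proposition 4.** For every definable family of functions $G:\mathbb R^n\to\mathbb R$ and every $\eta>0$, there is $C_0$ with the following property. Let $G$ belong to the family, let $\sigma>0$ and $M\ge2$, and let $B$ be a closed ball of radius $M\sigma$. Define
$$S_t=\{(z,g):z\in B,\ |G(z)-t|\le2\sigma^2,\ g\text{ is an upper gradient of }G\text{ at }z\}.$$
There is a set $E\subset\mathbb R$, covered by at most $C_0\log M$ intervals of length $\sigma^2$, such that for every $t\notin E$ some map $X:S_t\to\mathbb R^n$ satisfies
$$\langle X(z,g),g\rangle\ge\sigma^2,\qquad \|X(z,g)\|\le\eta M\sigma,$$
$$\|X(z,g)-X(z',g')\|\le\eta(\|z-z'\|+\sigma).$$

*Proof.* The functions $G(\sigma\,\cdot)/\sigma^2$ again form a definable family, so we may take $\sigma=1$.

Let $E$ be the set of $t$ for which there are $(z_1,g_1),\dots,(z_N,g_N)\in S_t$, with repetitions allowed, such that no vectors $v_1,\dots,v_N$ satisfy
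$$\langle v_i,g_i\rangle\ge1,\qquad\|v_i\|\le\eta M,\qquad\|v_i-v_j\|\le\frac\eta\gamma(\|z_i-z_j\|+1)\quad\text{for all }i,j.\tag{2}$$

Suppose $t\notin E$. Give distinct points of $S_t$ the distance $\|z-z'\|+1$, and assign to $(z,g)$ the compact convex set $\{v:\langle v,g\rangle\ge1,\ \|v\|\le\eta M\}$. These sets are nonempty, and the finiteness principle applies with $\lambda=\eta/\gamma$. It gives $X$.

It remains to bound $E$. This set is definable, uniformly in $G$ and $B$. By (D1), choose witnesses $(z_i(t),g_i(t))$ for $t\in E$, definably in $t$ and all parameters. Put $h_i(t)=G(z_i(t))-t\in[-2,2]$. By (D2), $E$ consists of boundedly many points and open intervals $I$ on which every $h_i$, and every coordinate of every $z_i$ and $z_i-z_j$, is $C^1$ and monotone.

Fix $t\in I$. Applying the upper gradient inequality along the curve $z_i$, on both sides of $t$, gives
$$\langle g_i(t),z_i'(t)\rangle=(G\circ z_i)'(t)=1+h_i'(t).$$
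The vectors $v_i=2z_i'(t)$ must violate one of the conditions in (2). Hence, throughout $I$,
$$1\le2\sum_i|h_i'|+\frac2{\eta M}\sum_i\|z_i'\|+\frac{2\gamma}\eta\sum_{i,j}\frac{\|z_i'-z_j'\|}{1+\|z_i-z_j\|}.\tag{3}$$
By monotonicity, $\int_I|h_i'|\le4$ and $\int_I\|z_i'\|\le2nM$. The coordinates $w_l$ of $w=z_i-z_j$ are monotone with values in $[-2M,2M]$, so
$$\int_I\frac{\|w'\|}{1+\|w\|}\le\sum_{l=1}^n\int_I\frac{|w_l'|}{1+|w_l|}\le2n\log(1+2M).$$
Integrating (3) shows that $I$ has length $O(\log M)$, with a constant depending only on $n$ and $\eta$. The number of pieces is bounded, so the covering claim follows. ∎

The field $X$ is used only in the analysis and is never computed.

## 4. Reduction to a semiconcave function

In Sections 4–6 we multiply $F$, $L$ and $\varepsilon$ by a common constant so that $L=1/16$. This changes neither $T$, nor $\varepsilon/L$, nor the proximal oracle. Define
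$$\psi(z)=\min_u\Big\{P(u)+\tfrac1{16}\|u-z\|^2\Big\}+\max_y\Big\{f(y)-\tfrac1{16}\|y-z\|^2\Big\}.$$

The minimum is attained, because $P\ge\inf F-f$ makes the minimized function coercive. Let $u(z)$ be the minimizer returned by the oracle; this selection need not be definable.

The maximized function is strongly concave. Its maximizer $y(z)$ is the fixed point of the $\frac12$-contraction $y\mapsto z+8\nabla f(y)$, so $y(\cdot)$ is $2$-Lipschitz. Put
$$g(z)=\tfrac18\big(y(z)-u(z)\big),\qquad z_\circ=x_0-8\nabla f(x_0).$$

**Lemma 5.**

1. $\psi(w)\le\psi(z)+\langle g(z),w-z\rangle+\frac18\|w-z\|^2$ for all $z,w$.
2. $F(u(z))\le\psi(z)$. The vector $\xi=\nabla f(u(z))+\frac18(z-u(z))$ belongs to $\partial F(u(z))$, and $\|\xi\|\le\frac32\|g(z)\|$.
3. $y(z_\circ)=x_0$ and $\psi(z_\circ)\le F(x_0)$.
4. Given $\nu>0$, with $O(\log(2+\|z-z_\circ\|/\nu))$ oracle calls one can compute $\hat\psi(z)$ and $\hat g(z)$ satisfying $|\hat\psi(z)-\psi(z)|\le\nu^2$ and $\|\hat g(z)-g(z)\|\le\nu$.

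*Proof.* (1) Use $u(z)$ as a competitor at $w$. This shows that the first term of $\psi$ increases by at most $\frac18\langle z-u(z),w-z\rangle+\frac1{16}\|w-z\|^2$. The second term has gradient $\frac18(y(z)-z)=\nabla f(y(z))$, which is $\frac18$-Lipschitz. Add the two bounds.

(2) Take $y=u(z)$ in the maximum to get the first claim. Optimality of $u=u(z)$ gives $\xi\in\partial F(u)$. Finally, $\xi=g(z)+\nabla f(u)-\nabla f(y(z))$, and the gradient difference has norm at most $\frac1{16}\|u-y(z)\|=\frac12\|g(z)\|$.

(3) The point $x_0$ is the fixed point for $z=z_\circ$. Take $u=x_0$ in the minimum.

(4) We have $\|x_0-y(z)\|\le2\|z-z_\circ\|$. Iterate the contraction from $x_0$ until this bound, halved at each iteration, is at most $\nu$. Use the result in place of $y(z)$. The maximized function has a $\frac3{16}$-Lipschitz gradient vanishing at $y(z)$, so the error in value is at most $\nu^2$. ∎

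We call the computation in part 4 a *query*. For fixed $\nu$, $\hat\psi$ is a well-defined function of $z$.

An *objective* is a function $G=\psi+Q$, where $Q(z)=a\|z\|^2+\langle b,z\rangle+c$ and $0\le a\le\frac18$. The objectives arising from a definable family of problems form a definable family. Write
$$g_G=g+\nabla Q,\qquad \hat G=\hat\psi+Q,\qquad \hat g_G=\hat g+\nabla Q.$$
By Lemma 5, $g_G(z)$ is an upper gradient of $G$ at $z$, with remainder at most $\frac14\|w-z\|^2$. Since $\nu\|d\|\le\frac14\|d\|^2+\nu^2$, we obtain
$$\hat G(w)\le\hat G(z)+\langle\hat g_G(z),w-z\rangle+\tfrac12\|w-z\|^2+3\nu^2.\tag{4}$$
In particular,
$$\hat G(z-\hat g_G(z))\le\hat G(z)-\tfrac12\|\hat g_G(z)\|^2+3\nu^2.\tag{5}$$

## 5. Momentum stalls at few levels

Let $G$ be an objective, let $\sigma>0$, and let $m\ge2$ be an integer. Assume $\nu\le\sigma/(4m)$.

**Epoch$(G,z_0,\sigma,m)$.** Set $p_0=0$. For $k=0,\dots,m-1$:

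1. *Extrapolate with a line search.* Put $D_k=\max\{0,\hat G(z_k)-\hat G(z_k+p_k)\}$. Find $\beta_k\in[0,1]$ such that $w_k=z_k+\beta_kp_k$ and $\hat g_k=\hat g_G(w_k)$ satisfy
$$\hat G(w_k)\le\hat G(z_k),\qquad-\langle\hat g_k,p_k\rangle\le D_k+\frac{\|p_k\|^2+\sigma^2}{2m}.\tag{6}$$
Try $\beta_k=1$ first. If it fails, use the bisection in Lemma 6.
2. *Update.* Let $z_{k+1}$ minimize $\hat G$ among $w_k-\hat g_k$, $z_k+p_k$ and $z_k$. Set $p_{k+1}=p_k-\hat g_k$.
3. If $\hat G(z_{k+1})\le\hat G(z_0)-\sigma^2$, the epoch *succeeds* and returns $z_{k+1}$.

If no iteration succeeds, the epoch *fails*.

When $\beta_k=1$ and the gradient step is selected, $p_{k+1}=z_{k+1}-z_k$. The step is then Nesterov's iteration with extrapolation parameter $1$.

**Lemma 6.** The line search takes $O(\log m)$ queries. If $k\le m$ and $\hat G(z_k)>\hat G(z_0)-\sigma^2$, then $\|p_k\|\le5\sigma$, and $\|\hat g_i\|\le2\sigma$ for $i<k$.

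*Proof.* The function $\chi(\beta)=\hat G(z_k+\beta p_k)-\hat G(z_k)+\beta D_k$ satisfies $\chi(0)=0\le\chi(1)$. Bisect $[0,1]$, keeping an interval $[l,l+h]$ with $\chi(l)\le0\le\chi(l+h)$, until $\frac1{2m}<h\le\frac1m$. Take $\beta_k=l$.

The first condition in (6) follows from $\chi(l)\le0$. By (4),
$$0\le\frac{\chi(l+h)-\chi(l)}h\le\langle\hat g_k,p_k\rangle+\frac{\|p_k\|^2}{2m}+6m\nu^2+D_k.$$
Since $6m\nu^2\le\sigma^2/(2m)$, the second condition follows.

Let $d_i=\hat G(z_i)-\hat G(z_{i+1})$. Step 2 and (5) give $0\le D_i\le d_i$ and $\|\hat g_i\|^2\le2d_i+6\nu^2$. Together with (6), these give
$$\|p_{i+1}\|^2=\|p_i\|^2-2\langle\hat g_i,p_i\rangle+\|\hat g_i\|^2\le\Big(1+\frac1m\Big)\|p_i\|^2+4d_i+\frac{2\sigma^2}m.$$
By hypothesis, $\sum_{i<k}d_i<\sigma^2$. Hence $\|p_k\|^2\le6(1+\frac1m)^m\sigma^2<25\sigma^2$ and $\|\hat g_i\|^2\le4\sigma^2$. ∎

**Proposition 7.** For every definable family of problems there is $C_1$ with the following property. For every objective $G$ and every ball of radius $m\sigma$, there is a set $E$, covered by at most $C_1\log m$ intervals of length $\sigma^2$, such that every failing epoch started in this ball has $\hat G(z_0)\in E$.

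*Proof.* Apply Proposition 4 to the concentric ball $B$ of radius $11m\sigma$, with $M=11m$ and $\eta=1/200$. Suppose an epoch fails although $t=\hat G(z_0)\notin E$.

By Lemma 6, $\|z_{k+1}-w_k\|\le5\sigma$ and $\|w_k-z_k\|\le5\sigma$. So consecutive points $w_k$ are at most $10\sigma$ apart. Since $w_0=z_0$, they all lie in $B$. By (5) and (6),
$$t\ge\hat G(w_k)\ge\hat G(z_{k+1})-3\nu^2>t-\sigma^2-3\nu^2.$$
Thus $|G(w_k)-t|\le2\sigma^2$, and $X_k=X(w_k,g_G(w_k))$ is defined.

We have $\hat g_k=p_k-p_{k+1}$, $\|\hat g_k-g_G(w_k)\|\le\nu$ and $p_0=0$. Summation by parts gives
$$m\sigma^2\le\sum_{k=0}^{m-1}\langle X_k,g_G(w_k)\rangle\le-\langle X_{m-1},p_m\rangle+\sum_{k=1}^{m-1}\langle X_k-X_{k-1},p_k\rangle+\nu\sum_{k=0}^{m-1}\|X_k\|.$$
Here $\|X_k\|\le11\eta m\sigma$, $\|X_k-X_{k-1}\|\le11\eta\sigma$ and $\|p_k\|\le5\sigma$. The right side is therefore at most $(55+55+3)\eta m\sigma^2<m\sigma^2$, a contradiction. ∎

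## 6. The algorithm and the proof of Theorem 1

For $j\ge0$ define
$$\tau_j=((j+1)!)^2,\qquad\sigma_j=\tau_j\varepsilon/8,\qquad m_j=2(j+1)^4\tau_j,\qquad\nu_j=\sigma_0/(4m_j).$$
For $j\ge1$ put $r_j=m_j\sigma_{j-1}$. Direct calculation gives
$$\frac{\sigma_j}{\sigma_{j-1}}=(j+1)^2,\qquad\frac{\sigma_j^2}{r_j}=\frac{\sigma_0}{2(j+1)^2},\qquad\sum_{i=1}^jr_i\le2r_j,\qquad\sum_{j\ge1}\frac{\sigma_j^2}{r_j^2}\le\frac18.\tag{7}$$

The procedure $\mathrm{Descend}_j(G,c)$ either lowers $\hat G$ by at least $\sigma_j^2$ or halts the whole algorithm.

**$\mathrm{Descend}_0(G,c)$.** If $\|\hat g_G(c)\|\le2\sigma_0$, halt the whole algorithm and output $u(c)$. Otherwise return $c-\hat g_G(c)$.

**$\mathrm{Descend}_j(G,c)$, for $j\ge1$.** Set $H=G+(\sigma_j^2/r_j^2)\|\cdot-c\|^2$ and $z=c$. While $\hat G(z)>\hat G(c)-\sigma_j^2$, perform the following *pass*:

- Run Epoch$(H,z,\sigma_{j-1},m_j)$.
- If it succeeds, replace $z$ by its output.
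- If it fails, discard it and replace $z$ by $\mathrm{Descend}_{j-1}(H,z)$.

When the loop ends, return $z$.

**Main algorithm.** Set $c_0=z_\circ$. In round $J=0,1,2,\dots$, compute $c_{J+1}=\mathrm{Descend}_J(\psi,c_J)$, making all queries with accuracy $\nu=\nu_J$.

By (7), every function that occurs is an objective. Every epoch in round $J$ has the required accuracy, since $\nu_J\le\sigma_{j-1}/(4m_j)$ for $1\le j\le J$.

Below, implied constants depend only on the definable family.

**Step 1: the cost of one call.** A call at level $j$ that returns has lowered $\hat G$ by at least $\sigma_j^2$. This follows from (5) for $j=0$, and from the loop condition for $j\ge1$.

Let $j\ge1$. Every completed pass lowers $\hat H$ by at least $\sigma_{j-1}^2$. At the start of every pass,
$$\hat G(c)-\sigma_j^2<\hat G(z)\le\hat H(z)\le\hat H(c)=\hat G(c).\tag{8}$$
So there are at most $\sigma_j^2/\sigma_{j-1}^2=(j+1)^4$ passes. Also $\hat H(z)-\hat G(z)<\sigma_j^2$, which means
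$$\|z-c\|<r_j=m_j\sigma_{j-1}.\tag{9}$$

Thus the epochs of all these passes use the same objective $H$ and start in the same ball of radius $m_j\sigma_{j-1}$. Their starting values are at least $\sigma_{j-1}^2$ apart. By Proposition 7, at most $2C_1\log m_j$ of them fail.

Call an epoch iteration or a level-zero call a *step*. Let $W_j$ be the largest possible number of steps in a level-$j$ call, including its recursive calls. Then $W_0=1$ and $W_j\le(j+1)^4m_j+2C_1(\log m_j)W_{j-1}$. Dividing by $\tau_j$,
$$\frac{W_j}{\tau_j}\le2(j+1)^8+\frac{2C_1\log m_j}{(j+1)^2}\cdot\frac{W_{j-1}}{\tau_{j-1}}.$$
Since $\log m_j=O(j\log(j+1))$, the coefficient on the right is at most $\frac12$ for all large $j$. Therefore
$$W_j=O\big((j+1)^8\tau_j\big).\tag{10}$$

**Step 2: termination and stationarity.** A completed round satisfies
$$\psi(c_{J+1})\le\psi(c_J)-\sigma_J^2+2\nu_J^2\le\psi(c_J)-\tfrac34\sigma_J^2.\tag{11}$$
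Since $\psi\ge\inf F$, the algorithm halts. From now on, $J$ denotes the last round, $\bar z$ the halting point, and $x=u(\bar z)$ the output.

At halting, the active calls have levels $J,\dots,0$. Denote their objectives by $G_J=\psi,\dots,G_0$ and their centers by $c^{(J)}=c_J,\dots,c^{(0)}=\bar z$. By (9), $\|c^{(j-1)}-c^{(j)}\|<r_j$, so $\|\bar z-c^{(j)}\|\le2r_j$. By (7), the gradients at $\bar z$ of the added quadratics have total norm at most
$$\sum_{j\ge1}\frac{4\sigma_j^2}{r_j}=\sum_{j\ge1}\frac{2\sigma_0}{(j+1)^2}\le2\sigma_0.$$
The halting test now gives $\|g(\bar z)\|\le4\sigma_0+\nu_J\le5\sigma_0$. By Lemma 5(2),
$$\operatorname{dist}(0,\partial F(x))\le\|\xi\|\le\tfrac{15}2\sigma_0\le\varepsilon.$$

**Step 3: the number of queries.** Put $\Delta=F(x_0)-F(x)$. If $J=0$, then $\bar z=z_\circ$, and Lemma 5 gives $\Delta\ge0$.

If $J\ge1$, applying (8) to each active call of positive level gives
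$$\hat\psi(\bar z)\le\hat G_0(c^{(0)})\le\dots\le\hat G_J(c^{(J)})=\hat\psi(c_J).$$
By (11) and Lemma 5,
$$F(x)\le\psi(\bar z)\le\psi(c_J)+2\nu_J^2\le F(x_0)-\tfrac12\sigma_{J-1}^2.$$
Hence $\Delta\ge0$ and $\tau_{J-1}=O(T)$.

In both cases $J+1=O(\log T)$, $\tau_J=O(T\log^2T)$ and $\log m_J=O(\log T)$. By (10), there are $O(T\log^{10}T)$ steps in all. By Lemma 6, there are $O(T\log^{11}T)$ queries.

**Step 4: distances and the cost of a query.** Ignore failed epochs for the moment, and follow the computed value of the innermost objective at the current point. Within a round this value never increases. Indeed, steps do not increase it, entering a call adds a quadratic that vanishes at the current point, and leaving a call removes a nonnegative quadratic.

Between rounds $i$ and $i+1$ the value can increase by at most $\nu_i^2+\nu_{i+1}^2$. It starts at most at $F(x_0)+\nu_0^2$ and ends at least at $F(x)-\nu_J^2$. So no step outside a failed epoch lowers it by more than $\Delta+2\sum_i\nu_i^2\le\Delta+\sigma_0^2$. A step in a failed epoch lowers its objective by less than $\sigma_J^2$.

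By (5), every gradient step therefore has length $O(\sqrt\Delta+\sigma_J)=O(\varepsilon T\log^2T)$. By Lemma 6, the same bound holds for every trial extrapolation. Each query point after the first is thus within this distance of an earlier one. Consequently, all query points satisfy
$$\|z-z_\circ\|=O(\varepsilon T^2\log^{13}T).$$
By Lemma 5(4), each query costs $O(\log T)$ oracle calls. The total is $O(T\log^{12}T)$. Also,
$$\|x-x_0\|\le\|u(\bar z)-y(\bar z)\|+\|y(\bar z)-y(z_\circ)\|\le40\sigma_0+2\|\bar z-z_\circ\|,$$
which gives the distance bound.

Finally, each active call stores $O(1)$ vectors, including the coefficients of its accumulated quadratic. This gives the bounds on arithmetic and memory, and proves Theorem 1. ∎

**Remark.** Without definability we still have $W_j\le(j+1)^4(m_j+W_{j-1})$, so $W_j=O(\tau_j^2)$ with an absolute constant. On every problem satisfying Assumption 1, the algorithm therefore keeps the dimension-free bound $\tilde O(T^2)$.

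## 7. Proof of Theorem 2

The sequence $(x_i)$ is bounded. For $i\ge1$, the construction gives $x_i\in\operatorname{Prox}_{P/(2L)}(\bar z_i)$ and
$$\xi_i=\nabla f(x_i)+2L(\bar z_i-x_i)\in\partial F(x_i),\qquad\|\xi_i\|\le\varepsilon_i.$$
In particular, $(\bar z_i)$ is bounded. Suppose $x_i\to\bar x$ along a subsequence. The inequality
$$P(x_i)+L\|x_i-\bar z_i\|^2\le P(\bar x)+L\|\bar x-\bar z_i\|^2$$
and lower semicontinuity give $F(\bar x)=F_\infty$. Hence $0\in\partial F(\bar x)$. So $F$ is constant on the compact cluster set, and this set consists of stationary points.

Proper lower semicontinuous definable functions have the KL property [BDLS, ABRS]. It holds uniformly near a compact set on which the function is constant [BST, Lemma 6]. Put $\rho_i=F(x_i)-F_\infty$. There is thus a continuous, concave, increasing function $\varphi$, with $\varphi(0)=0$ and of class $C^1$ away from $0$, such that
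$$\varphi'(\rho_i)\,\varepsilon_i\ge1\quad\text{for all large }i\text{ with }\rho_i>0.$$
Concavity gives $\rho_i\le\varphi(\rho_i)\varepsilon_i=O(\varepsilon_i)$. KL exponent $\theta$ means that $\varphi(\rho)$ can be taken proportional to $\rho^{1-\theta}$. An exponent below $\frac12$ may be replaced by $\frac12$. We therefore have
$$\rho_i=O(\varepsilon_i^{1/\theta}),$$
with $\theta=1$ in part 1 and $\theta\in[\frac12,1)$ in part 2.

Put $a=1-\frac1{2\theta}$. The run from $x_i$ to $x_{i+1}$ has
$$T\le2+\sqrt{L\rho_i}/\varepsilon_{i+1}=O(\varepsilon_i^{-a}).$$
If $\theta=\frac12$, Theorem 1 shows that each run costs $O(1)$ calls and moves a distance $O(\varepsilon_i)$. This is linear convergence.

If $\theta>\frac12$, producing $x_{i+1}$ takes $O(i^{12}\varepsilon_i^{-a})$ calls in total. So $x(k)=x_i$ implies $\varepsilon_i=\tilde O(k^{-1/a})$. Since $1/(a\theta)=2/(2\theta-1)$, this proves part 1 and the objective rate in part 2. For $\theta<1$, Theorem 1 also gives
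$$\|x_{i+1}-x_i\|=O(i^{13}\varepsilon_i^{1-2a})=O\big(i^{13}\varepsilon_i^{(1-\theta)/\theta}\big).$$
Summing the tail proves convergence of the iterates at the stated rate.

In part 3, the PL inequality gives $F(x_i)-\inf F\le\varepsilon_i^2/(2\mu)$ for $i\ge1$. Every run after the first thus has $T\le2+\sqrt{2\kappa}$, and Theorem 1 applies. ∎

## 8. Proof of Theorem 3

The restrictions of $f$ and $\nabla f$ to $K$ are definable in the o-minimal structure of globally subanalytic sets. This structure has the following further property [DM].

**(D3) Uniform asymptotics.** For a definable function $h(p,\Delta)$ there is a finite set $R\subset\mathbb Q$ such that, for every $p$, either $h(p,\Delta)=0$ for all small $\Delta>0$, or $h(p,\Delta)\sim c\Delta^r$ as $\Delta\downarrow0$, with $c\ne0$ and $r\in R$.

In the second case $\Delta h'/h\to r$: the limit exists by monotonicity, and l'Hôpital's rule identifies it. Hence, if $a>\max_{r\in R}|r|$, then for every $p$ we have $|\Delta h'|\le a|h|$ for all small $\Delta$. Also, $\Delta h'\to0$ whenever $h(p,\cdot)$ is bounded.

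**Lemma 8.** There is $\Lambda=\Lambda(f,K)\ge1$ with the following property. For every $\zeta\in\mathbb R$ there is $\omega\in(0,\frac18]$ such that, for all small $\Delta>0$, the set $S=\{x\in K:f(x)\le\zeta+\Delta\}$ carries a $\Lambda$-Lipschitz field $X$ satisfying
$$\|X(x)\|\le\Delta^\omega,\qquad\langle X(x),\nabla f(x)\rangle\ge\Delta-\Lambda(\zeta+\Delta-f(x)).$$

*Proof.* For $a,b,\Delta>0$, call $(\zeta,a,b,\Delta)$ *bad* if there are $x_1,\dots,x_N\in S$ for which no vectors $v_i$ satisfy
$$\|v_i\|\le b,\qquad\|v_i-v_j\|\le a\|x_i-x_j\|,\qquad\langle v_i,\nabla f(x_i)\rangle\ge\Delta-ah_i.\tag{12}$$
Here $h_i=\zeta+\Delta-f(x_i)\ge0$. Choose such points definably on the set of bad tuples. Apply (D3), with $p=(\zeta,a,b)$, to the functions $h_i$ and the coordinates of $x_i-x_j$, all extended by zero.

The resulting finite set of exponents is the same for all $(\zeta,a,b)$. We may therefore now fix $a\ge1$ larger than the absolute values of all these exponents.

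Fix $\zeta$ and $b$. If the tuple is bad for arbitrarily small $\Delta$, then by o-minimality it is bad for all small $\Delta$. In that case put $v_i=\Delta\,dx_i/d\Delta$. Since $x_i$ is bounded, $v_i\to0$. For small $\Delta$, the choice of $a$ gives $\|v_i-v_j\|\le a\|x_i-x_j\|$ and
$$\langle v_i,\nabla f(x_i)\rangle=\Delta-\Delta h_i'\ge\Delta-ah_i.$$
So (12) holds, a contradiction.

Thus the definable function $b(\Delta)=\inf\{b>0:(\zeta,a,b,\Delta)\text{ is not bad}\}$ tends to $0$. By (D3), $b(\Delta)<\Delta^\omega$ for some $\omega\in(0,\frac18]$ and all small $\Delta$. Then $(\zeta,a,\Delta^\omega,\Delta)$ is not bad, and the finiteness principle gives $X$ with $\Lambda=\gamma a$. ∎

*Proof of Theorem 3.* Take $\alpha_0=48\Lambda$. The energy $f(x)+\frac12\|\dot x\|^2$ has derivative $-\alpha t^{-q}\|\dot x\|^2$, so it decreases to a limit $\zeta$. Write it as $\zeta+e(t)$. If $e$ vanishes at some time, the solution is constant from then on and the conclusions hold. Assume $e>0$.

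**Dissipation on one window.** Let $t_0$ be large, and put
$$\tau=t_0^q/\alpha,\qquad I=[t_0,t_0+\tau],\qquad\Delta=e(t_0),\qquad\delta=e(t_0)-e(t_0+\tau).$$
Our hypotheses give $\tau/t_0\le1/(48\Lambda)$. On $I$ the damping coefficient lies between $1/(2\tau)$ and $1/\tau$. Hence
$$\int_I\|\dot x\|^2\le2\tau\delta,\qquad\int_I\|\dot x\|\le\tau\sqrt{2\delta}.$$
Also, $0\le\zeta+\Delta-f(x)\le\delta+\frac12\|\dot x\|^2$ on $I$.

Take $X$ from Lemma 8. The function $V=\langle X(x),\dot x\rangle$ is absolutely continuous on $I$, and $|V|\le\Delta^\omega\|\dot x\|$. By (1), almost everywhere on $I$,
$$\dot V\le\tfrac32\Lambda\|\dot x\|^2+\tau^{-1}\Delta^\omega\|\dot x\|+\Lambda\delta-\Delta.$$
Multiply by the tent function of height $1$ that vanishes at the ends of $I$. Its slopes are $\pm2/\tau$ and its integral is $\tau/2$. Integration by parts gives
$$\Delta\le8\Lambda\delta+9\Delta^\omega\sqrt\delta/\tau.$$
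One of the two terms is at least $\Delta/2$, so
$$\frac\delta\Delta\ge\min\Big\{\frac1{16\Lambda},\ \frac{\tau^2\Delta^{1-2\omega}}{324}\Big\}.\tag{13}$$

**The rate.** Put $\lambda=(1+q)/(1-2\omega)\in(1+q,3)$ and $\Phi(t)=t^\lambda e(t)$. Then
$$\tau^2\Delta^{1-2\omega}=\frac{\tau}{\alpha t_0}\,\Phi(t_0)^{1-2\omega}.$$
If $\Phi(t_0)^{1-2\omega}\ge972\alpha$, then (13) gives $\delta/\Delta\ge3\tau/t_0$, and therefore
$$\Phi(t_0+\tau)\le(1-3\tau/t_0)(1+\tau/t_0)^3\,\Phi(t_0)\le\Phi(t_0).$$
In every case $\Phi\le8\Phi(t_0)$ on $I$. Applying these two facts on consecutive windows shows that $\Phi$ is bounded. Thus $e(t)=O(t^{-\lambda})$.

**Convergence.** By Cauchy–Schwarz and the energy identity,
$$\int_t^{2t}\|\dot x\|\le\Big(\frac{t\,(2t)^q\,e(t)}\alpha\Big)^{1/2}=O\big(t^{(1+q-\lambda)/2}\big).$$
This is summable over dyadic $t$. So the trajectory has finite length and a limit $x_\infty$.

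The quantity $\frac12\|\dot x\|^2=\zeta+e-f(x)$ converges, and its limit is $0$ because $\|\dot x\|$ is integrable. Hence $\zeta=f(x_\infty)$. Finally, $\ddot x\to-\nabla f(x_\infty)$ and $\dot x\to0$ force $\nabla f(x_\infty)=0$. ∎

**Remark.** Some lower bound on $\alpha$ is necessary when $q=1$. Take $f(x)=(\|x\|^2-1)^2$ in the plane, initial energy below $1$, and nonzero angular momentum. The trajectory stays in an annulus, and its angular momentum is proportional to $t^{-\alpha}$. For $\alpha\le1$ it winds infinitely often and has no limit. We do not know whether the classical value $\alpha=3$ suffices for every analytic $f$.
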